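# Highest Level of Public Exposure to Mobile Phones: Sharp Bounds for Enclosures of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trains, buses and elevators are reflective boxes in which many phones transmit at once. The resulting exposure is usually estimated from an energy balance that presupposes a uniform, isotropic field. How high can the exposure be without this assumption? We answer the question within ray optics, for every shape and every reciprocal law of reflection. If phones of total power $W$ are spread over a volume $V$ whose walls dissipate a fraction $k_d$ at each reflection, the average exposure is at most $(81V/32\pi)^{1/3}W(1-k_d/2)/(Vk_d)$. A spherical mirror attains this value, and no other shape does. The exposure exceeds $M$ times Hondou's estimate in at most a fraction $M^{-6}$ of the volume, and the exponent is optimal. We also find the exact maximum when passengers absorb and scatter the radiation.

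---

A commuter in a crowded car receives radiation from everybody else's phone, and the metal walls return much of it to the cabin. Hondou [1] pointed out that the inverse-square law then underestimates the exposure. He proposed the formula

$$\langle P\rangle=\frac{L^*W}{Vk_d}\tag{1}$$

for the volume average of the equivalent power flux $P$. Here $W$ is the emitted power, $V$ the volume, $k_d$ the probability of loss at a reflection, and $L^*$ a characteristic length, which he set equal to $V^{1/3}$. The derivation ignores the geometry, so it does not tell us whether a real enclosure lies above or below eq. (1).

The standard tool today is the power balance of room acoustics and reverberation chambers [2]. It amounts to eq. (1) with $L^*=4V/S$, where $S$ is the wall area, and it assumes a diffuse field. Later work stressed the absorption by passengers [3], examined particular enclosures [4], and in acoustics solved special shapes exactly [5]. The closest rigorous result is due to Dresner [6], who proved isoperimetric inequalities for particle transport in bodies with *nonreflecting* boundaries. For partially reflecting boundaries, the ball is known to be extremal for the diffusion equation [7], which does not describe rays crossing a cabin. The general transport estimates of Ref. [8] prescribe the incoming flux and depend on the longest chord or on the bulk absorption.

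We determine the largest possible exposure under arbitrary reflection. The results are eq. (8) for the average, eq. (9) for hot spots, and eq. (16) for an occupied enclosure. To our knowledge all three are new. As in Ref. [1], radiation travels along rays and powers add.

Let the enclosure $\Omega$ be a bounded Lipschitz region. It need not be convex, and seats or partitions count as wall. The phones emit isotropically with power density $f(x)\ge0$. Unless stated otherwise $f=W/V$, which also gives the expected exposure from phones placed uniformly at random. Let $u(x,\omega)$ be $4\pi$ times the radiance in direction $\omega$. Then $P=\int u\,d\omega/4\pi$ is the energy density times the speed of light.

A *chord* is a directed straight segment in $\Omega$ running from wall to wall. We write $\ell$ for its length, $t$ for the coordinate along it, and $Xg$ for the integral of a function $g$ over it. Chords carry the measure $\mu$ given by $d\omega/4\pi$ times area perpendicular to $\omega$ [9]. Thus $dx\,d\omega/4\pi=d\mu\,dt$ and $\int\ell\,d\mu=V$, and the chords ending on a patch $dS$ have measure $dS/4$. Polar coordinates about $x$ give, for any $w\ge0$,

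$$\int d\mu\iint_{t<t'}w(t'-t)\,g(x_t)\,g(x_{t'})\,dt\,dt'=\iint_{x\sim y}\frac{w(|x-y|)}{4\pi|x-y|^2}\,g(x)g(y)\,dx\,dy,\tag{2}$$

where $x\sim y$ means that the two points see each other. Norms $\|\cdot\|_p$ refer to $\mu$.

A ray reaching the wall at $y$ is reflected with probability $\rho(y)$, which is zero on a window. Its new direction may follow any reciprocal law, whether mirror-like, matte or retroreflecting. The wall therefore acts as a positive operator, $u_{\rm in}=Tu_{\rm out}$, where "in" and "out" denote values at the start and end of a chord. Reciprocity reads $T^*=JTJ$, where $J$ reverses chords.

In an empty enclosure $u_{\rm out}=u_{\rm in}+Xf$. Hence $u_{\rm in}=AXf$ with $A=T+T^2+\cdots$. For any weight $g\ge0$, a chord contributes to $\int gP\,dx$ the amount

$$u_{\rm in}\,Xg+\iint_{t<t'}f(x_t)g(x_{t'})\,dt\,dt'.$$

Averaging the second term over the chord and its reverse turns it into $\frac12Xf\,Xg$. We obtain the exact formula

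$$\int gP\,dx=\int Xg\,\left(\tfrac12+A\right)Xf\,d\mu .\tag{3}$$

The function $n=A^*1$ is the expected number of reflections that a ray on a given chord will still undergo. We define the dissipation probability by

$$1/k_d=1+\operatorname{ess\,sup}n ,\tag{4}$$

and assume that it is positive. For a uniform wall, $\rho\equiv R$, this is Hondou's $k_d=1-R$. If only $\rho\le R$, then $k_d\ge1-R$.

By reciprocity $A1=Jn$. Both the row sums and the column sums of $A$ are therefore at most $1/k_d-1$, and Hölder's inequality gives [10]

$$\int gP\,dx\le\left(\frac1{k_d}-\frac12\right)\|Xg\|_p\,\|Xf\|_{p'},\qquad\frac1p+\frac1{p'}=1 .\tag{5}$$

Take first $g=f$ and $p=2$. By eq. (2), $\frac12\|Xf\|_2^2=\int fP_0\,dx$, where $P_0$ is the line-of-sight exposure given by the inverse-square law. So for any distribution of phones,

$$\int fP\,dx\le\frac{2-k_d}{k_d}\int fP_0\,dx .\tag{6}$$

Reflection can thus multiply the collective exposure of the users by at most $(1+R)/(1-R)$. A retroreflecting wall, $T=RJ$, attains this factor for every shape and every $f$.

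To remove the shape we use the Riesz rearrangement inequality [11]. It states that, for a positive, strictly decreasing, locally integrable kernel $\phi$, the integral $\iint_{E\times E}\phi(|x-y|)\,dx\,dy$ at fixed volume $|E|$ is largest for a ball, and only for a ball.

The chords of a ball of radius $r$ have $d\mu=\frac\pi2\ell\,d\ell$ on $0<\ell<2r$, so that $\int\ell^2d\mu=2\pi r^4$. Dropping the restriction $x\sim y$ in eq. (2) can only increase the integral. For every $E\subset\Omega$ we conclude that

$$\|X1_E\|_2^2\le\frac1{2\pi}\iint_{E\times E}\frac{dx\,dy}{|x-y|^2}\le\frac32\,r_E|E|,\tag{7}$$

where $r_E$ is the radius of a ball of volume $|E|$. Write $r=r_\Omega$. Equations (5) and (7) now yield

$$\boxed{\;\langle P\rangle\le\frac{L_0W}{Vk_d}\left(1-\frac{k_d}2\right),\qquad L_0=\frac32\,r=\left(\frac{81V}{32\pi}\right)^{1/3}\approx0.9305\,V^{1/3}.\;}\tag{8}$$

Equation (8) is our central result, and it is sharp at every $V$ and $k_d$. In a spherical mirror with $\rho\equiv R$, successive chords of a ray have equal length. Then $A\ell=R\ell/(1-R)$, and every step above is an equality. For any other shape, eq. (7) is strict.

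Hondou's value with $L^*=V^{1/3}$ is therefore a rigorous upper bound. The usual power balance is not, since the spherical mirror exceeds it by the factor $\frac98(1-k_d/2)$ when $k_d<2/9$.

Ref. [1] estimates $k_d$ by the fraction of the wall occupied by windows. No upper bound can hold with that choice. Take a rectangular box of perfect mirrors whose windows all lie above a height $d$. A ray emitted below $d/2$, with vertical direction cosine $\omega_z$, travels at least $d/(2|\omega_z|)$ before it can escape. Since $\langle P\rangle$ is $W/V$ times the mean path length, it diverges like $\int d\omega_z/|\omega_z|$. This is the familiar slow escape from a regular billiard [12], and definition (4) takes it into account.

The average says little about hot spots, which a curved mirror can create far from any phone. Let $E$ be any region occupying a fraction $q$ of the volume. Equation (2) with $w(t)=12t^2$ gives $\|\ell\|_4^4\le3V^2/\pi$ [13]. Hölder's inequality and eq. (7) give

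$$\|X1_E\|_{4/3}^4\le\|X1_E\|_1^2\,\|X1_E\|_2^2\le\tfrac32\,r_E|E|^3 .$$

Insert these estimates in eq. (5) with $g=1_E$ and $p=4/3$, and use $r_E=rq^{1/3}$. The average over $E$ obeys

$$\langle P\rangle_E\le\frac{L_1W}{Vk_d}\left(1-\frac{k_d}2\right)q^{-1/6},\qquad L_1=6^{1/4}r\approx0.971\,V^{1/3}.\tag{9}$$

Now choose $E$ as the set where $P$ exceeds $M$ times Hondou's value. It follows that *this set fills at most a fraction $M^{-6}$ of the enclosure*. The exponent cannot be improved, even for convex mirrors [14].

Matte (Lambertian) walls admit a bound at every point. The distances from any point to the wall satisfy $\int(\text{distance})^3d\omega\le3V$, because the visible region lies in $\Omega$. Their directional mean is thus at most $r$, and the direct radiation contributes at most $rW/V$.

At a wall point, $T\ell=\rho h$ with $h=\pi^{-1}\int\ell\cos\theta\,d\omega$, where $\theta$ is measured from the normal. Hölder's inequality gives [15]

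$$h\le\pi^{-1}(3V)^{1/3}(4\pi/5)^{2/3}=4r/25^{1/3}\equiv h_0 .$$

Hence $A\ell=(1+A)T\ell\le h_0A1$, and

$$P(x)\le\frac{W}{V}\left[r+\frac{4r}{25^{1/3}}\left(\frac1{k_d}-1\right)\right].\tag{10}$$

The centre of a matte sphere has the same value with $4/3$ in place of $4/25^{1/3}\approx1.368$, so eq. (10) is within 2.6% of optimal. It also handles windows. If they fill at least a fraction $F$ of the cosine-weighted view from every reflecting point, then $n\le1/F$.

We turn to the passengers, whom Ref. [1] lists as a source of uncertainty. We model them as a medium with absorption coefficient $\kappa>0$ and scattering coefficient $\sigma(x)\le\sigma$. The angular law $K$ of scattering is arbitrary, except that it conserves power and leaves isotropic radiation isotropic. The walls satisfy $\rho\le R<1$, and we put $b=(1-R)/(1+R)$.

Scaling $f$ to unity, we have along each chord [16]

$$u'+\kappa u+Cu=1,\qquad C=\sigma(x)(1-K).\tag{11}$$

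Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $d\mu\,dt$, and put $D=(1,u)$, so that $\langle P\rangle=WD/V^2$. Multiplying eq. (11) by $u$ and integrating gives

$$D=\kappa\|u\|^2+(u,Cu)+\tfrac12\left(\|u_{\rm out}\|_2^2-\|u_{\rm in}\|_2^2\right).\tag{12}$$

Since $K$ is a contraction at each point, $\|(1-K)u\|^2\le2(u,(1-K)u)$ there. Since $\|u_{\rm in}\|_2\le R\|u_{\rm out}\|_2$ [10], a similar inequality holds at the wall. Together they read

$$\|Cu\|^2\le s\,(u,Cu),\qquad\|u_{\rm out}+u_{\rm in}\|_2^2\le\frac1b\left(\|u_{\rm out}\|_2^2-\|u_{\rm in}\|_2^2\right),\tag{13}$$

with $s=2\sigma$. For isotropic scattering $K$ is a projection, and we may take $s=\sigma$.

We compare $u$ with a two-stream problem posed on each chord separately [17]. On $|t|<\ell/2$, let $v$ be even and $j$ odd, with

$$j'+\kappa v=1,\qquad v'+(\kappa+s)j=0,\qquad j_e\equiv j(\ell/2)=b\,v(\ell/2).$$

The solution is $v=1/\kappa-B\cosh mt$ and $j=(B\kappa/m)\sinh mt$, where $m^2=\kappa(\kappa+s)$ and the end condition fixes $B$. It gives

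$$\Phi(\ell)\equiv\int v\,dt=\frac{\ell-2j_e}{\kappa},\qquad j_e=\frac1{m\coth(m\ell/2)+\kappa/b}.\tag{14}$$

Integrating $v(j'+\kappa v)$ by parts, and using $\int vj\,dt=0$, gives a second expression:

$$\Phi(\ell)=\kappa\int(v+j)^2dt+s\int j^2dt+\frac2b\,j_e^2 .\tag{15}$$

Now write $D=(j'+\kappa v,u)$, integrate by parts, and eliminate $u'$ by eq. (11). Because $(j,1)=0$,

$$D=\kappa(v+j,u)+(j,Cu)+\int j_e\,(u_{\rm out}+u_{\rm in})\,d\mu .$$

Apply the Cauchy–Schwarz inequality to each term, use eq. (13), and apply it once more to the sum of the three terms. By eqs. (12) and (15), the outcome is $D^2\le D\int\Phi\,d\mu$. All details of reflection and scattering have disappeared.

Since $\Phi(0)=\Phi'(0)=0$, eq. (2) gives

$$\int\Phi(\ell)\,d\mu=\iint_{x\sim y}\frac{\Phi''(|x-y|)}{4\pi|x-y|^2}\,dx\,dy .$$

This kernel is positive and strictly decreasing [18], so the Riesz inequality applies again. We arrive at

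$$\boxed{\;\langle P\rangle\le\frac{W}{\kappa V}\left[1-\frac{\pi}{V}\int_0^{2r}\frac{\ell\,d\ell}{m\coth(m\ell/2)+\kappa/b}\right].\;}\tag{16}$$

With $s=2\sigma$, this is the exact maximum over all shapes, walls and scattering laws. It is attained by a spherical mirror with $\rho\equiv R$, filled with scatterers that reverse the direction of a ray at rate $\sigma$. Indeed, $u=v+j$ then solves eq. (11), and $u_{\rm in}/u_{\rm out}=(1-b)/(1+b)=R$. Every other shape gives a strictly smaller value.

As $\kappa\to0$, $\Phi$ tends to $\ell^2/2b+s\ell^3/12$, and the bound becomes

$$\langle P\rangle\le\frac WV\left[\frac{3r}4\,\frac{1+R}{1-R}+\frac{s\,r^2}5\right].$$

The first term reproduces eq. (8). The second limits the additional trapping caused by the crowd, and does not depend on $R$.

For comparison we record a lower bound of classical variational type [17], valid for any $\rho(y)$. Integration of eq. (11) gives $V=\kappa(1,u)+\int(1-\rho)u_{\rm out}\,d\mu$. Moreover $\|u_{\rm in}\|_2^2\le\int\rho^2u_{\rm out}^2\,d\mu$ [10]. The Cauchy–Schwarz inequality and eq. (12) then give

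$$\langle P\rangle\ge W\Big/\left(\kappa V+\frac12\int\frac{1-\rho}{1+\rho}\,dS\right).\tag{17}$$

For an empty enclosure with a uniform wall, eqs. (8) and (17) replace eq. (1) by a two-sided statement:

$$\langle P\rangle=\frac{L^*W}{Vk_d}\left(1-\frac{k_d}2\right),\qquad\frac{4V}{S}\le L^*\le\left(\frac{81V}{32\pi}\right)^{1/3}.$$

As an illustration, take the car of Ref. [1], with $V=112\ \mathrm{m^3}$, and spread its loss $k_d=0.1$ uniformly over the wall. Equation (1) reaches the reference level of $5\ \mathrm{W/m^2}$ at 1 GHz [19] when $W=11.6$ W. By eq. (8), no enclosure with this volume and loss reaches it on average below 13.1 W. By eq. (9), the exposure exceeds ten times Hondou's value in at most $112\ \mathrm{cm^3}$.

If the car is a box of $20\times2.5\times2.24$ m, then $2.23\ \mathrm{m}\le L^*\le3.57\ \mathrm{m}$ [20]. The critical power lies between 16.5 and 26.5 W, whatever the law of reflection.

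Now add 50 passengers, each emitting 0.4 W, with illustrative absorption and scattering cross sections of $0.3\ \mathrm{m^2}$ each. Equations (16) and (17) confine $\langle P\rangle$ between 0.98 and $1.13\ \mathrm{W/m^2}$ [20], whereas eq. (1) gives $8.6\ \mathrm{W/m^2}$. If instead the walls are perfect reflectors with 10% windows, eq. (17) and the elementary bound $W/\kappa V$ give 0.79 and $1.34\ \mathrm{W/m^2}$. These figures support the objection raised in Ref. [3], without assuming a diffuse field.

Three limitations should be kept in mind. First, ray optics omits interference, polarization and the near field of one's own phone. Second, the passengers are treated as a continuous medium. Third, we have not found the best constants in eqs. (9) and (10), nor the exact maximum when the scattering is required to be isotropic.

In summary, the exposure in a reflective enclosure has an exact ceiling set by the volume, the emitted power, the losses and the scattering rate. The reason can be read from eq. (3). A long chord both collects more power from the phones and exposes more of the cabin, so the worst wall is one that keeps each ray on chords of the same length. A spherical mirror does this automatically, and the sphere also has the largest integral of squared chord length for its volume.

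---

[1] T. Hondou, J. Phys. Soc. Jpn. **71**, 432 (2002); arXiv:cond-mat/0202248.

[2] D. A. Hill *et al.*, IEEE Trans. Electromagn. Compat. **36**, 169 (1994); J. B. Andersen *et al.*, IEEE Antennas Propag. Mag. **49**(2), 27 (2007). The idea goes back to Sabine.

[3] A. Kramer, J. Fröhlich and N. Kuster, J. Phys. Soc. Jpn. **71**, 3100 (2002); A. Toropainen, Bioelectromagnetics **24**, 63 (2003).

[4] T. Hondou *et al.*, J. Phys. Soc. Jpn. **75**, 084801 (2006); A. Y. Simba, T. Hikage, S. Watanabe and T. Nojima, IEEE Trans. Microw. Theory Tech. **57**, 1250 (2009).

[5] M. M. Carroll and R. N. Miles, J. Acoust. Soc. Am. **64**, 1424 (1978); W. B. Joyce, *ibid.* **64**, 1429 (1978).

[6] L. Dresner, J. Math. Phys. **2**, 829 (1961). Symmetrization in transport theory, and the nonreflecting case of our problem, are classical. For nonreflecting walls and isotropic scattering, direct comparison with a ball of the same medium is stronger than eq. (16).

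[7] D. Bucur and A. Giacomini, Milan J. Math. **83**, 327 (2015).

[8] H. Egger and M. Schlottbom, arXiv:1304.6504. They also use backscattering in a ball as an extremal example.

[9] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976). Equation (2), and eq. (7) for convex bodies, belong to the classical theory of chord integrals.

[10] This is Schur's test. A positive operator $A$ defines a measure $\Pi$ on pairs of chords by $\int\alpha\,A\beta\,d\mu=\iint\alpha(\gamma)\beta(\gamma')\,d\Pi$. Its marginals are $(A1)\mu$ and $(A^*1)\mu$, so Hölder's inequality for $\Pi$ gives eq. (5). At each wall point, $T$ is $\rho$ times a doubly stochastic operator, and Jensen's inequality gives $\|Tu\|_2^2\le\int\rho^2u^2d\mu$.

The same argument gives $\int\ell\,A\ell\,d\mu\le\int\ell^2n\,d\mu$. In eq. (8), the supremum of $n$ may therefore be replaced by its average with weight $\ell^2d\mu$.

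[11] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Theorems 3.7 and 3.9.

[12] W. Bauer and G. F. Bertsch, Phys. Rev. Lett. **65**, 2213 (1990).

[13] For convex bodies this is the Crofton–Hadwiger identity [9]. Related $L^4$ estimates for the X-ray transform are given by M. Christ, Indiana Univ. Math. J. **33**, 891 (1984).

[14] Let $\Omega$ be the convex region $x^2+y^2<4a^2$, $(x^2+y^2)/4a-a<z<L$, with $L\ge10a$ and mirror walls of reflectivity $0<R<1$. Let $E$ be the ball of radius $\varepsilon=a^2/4L$ about the origin, which is the focus of the paraboloid.

A ray leaving $E$ within $45^\circ$ of the $-z$ direction meets the paraboloid within $a+2\varepsilon\le1.05a$ of the axis. That point is at least $a$ from the focus, so the reflected ray makes an angle of at most $\arcsin(\varepsilon/a)$ with the axis. It drifts sideways by less than $a/2$ before reaching $z=L$, so its chord has length at least $L$.

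These rays fill more than $1/7$ of all directions. Reversing them gives $P\ge RLW/7V$ on $E$. Up to constants, $q$ is $(a/L)^4$ and $L/V^{1/3}$ is $(L/a)^{2/3}$. Hence $P$ exceeds Hondou's value on $E$ by a factor of at least $c_Rq^{-1/6}$, with $c_R>0$ independent of $L/a$.

[15] This is the classical problem of the solid of greatest attraction. See B. Kloeckner and G. Kuperberg, Rev. Mat. Iberoam. **35**, 1195 (2019), for its connection with isoperimetry.

[16] The solution is the increasing limit of the iteration $u_{i+1}'+(\kappa+\sigma(x))u_{i+1}=1+\sigma(x)Ku_i$, with $u_{i+1,\rm in}=Tu_{i,\rm out}$ and $u_0=0$. By induction $0\le u_i\le1/\kappa$. The limit is bounded and Lipschitz along chords, and $\mu$ is finite, which justifies all integrations by parts. The energy identity for a difference of bounded solutions gives uniqueness. The case $\kappa=0$ follows by monotone convergence.

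[17] The two-stream equations are due to A. Schuster, Astrophys. J. **21**, 1 (1905). Our comparison follows the idea of the even- and odd-parity variational principles of V. S. Vladimirov, Trudy Mat. Inst. Steklov **61** (1961), and S. Kaplan and J. A. Davis, Nucl. Sci. Eng. **28**, 166 (1967). Equation (17) corresponds to a constant trial function, and we do not claim it as new.

[18] Put $z=m\ell/2$ and $\Delta(z)=\cosh z+(\kappa/bm)\sinh z$. Equation (14) gives $\kappa\Phi'=1-\Delta^{-2}$ and $\kappa\Phi''=m\Delta_z/\Delta^3>0$. Since $\Delta_{zz}=\Delta$ and $\Delta_z/\Delta\ge\tanh z$,

$$\frac{d\ln\Phi''}{dz}=\frac{\Delta}{\Delta_z}-\frac{3\Delta_z}{\Delta}<\coth z-\tanh z=\frac2{\sinh2z}<\frac1z .$$

Thus $\Phi''(\ell)/\ell$ is strictly decreasing, and so is $\Phi''(\ell)/\ell^2$.

[19] ICNIRP, Health Phys. **74**, 494 (1998).

[20] Equation (5) gives $L^*\le\|\ell\|_2^2/V$. For a straight car of cross-sectional area $\Sigma$, extend one longitudinal integral in eq. (7) to the whole line, which leaves the planar kernel $\pi/|x-y|$. Apply the Riesz inequality in the plane, and use $\iint|x-y|^{-1}=16\pi/3$ for the unit disc. This gives $L^*\le\frac83\sqrt{\Sigma/\pi}$.

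For the occupied car, $\kappa=\sigma=15/112\ \mathrm{m^{-1}}$, $b=1/19$, $r\approx2.99$ m and $S=200.8\ \mathrm{m^2}$. The inequality $\coth z\le1/z+z/3$ gives $j_e\ge\ell/(2+c\ell)$ for $\ell\le2r$, with $c=2.60\ \mathrm{m^{-1}}$. The integral in eq. (16) is therefore at least $5.6\ \mathrm{m^3}$.
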